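\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\ch}{\mathfrak C}
\newcommand{\fN}{\mathfrak N}
\newcommand{\pp}{\mathsf p}
\newcommand{\ts}{\mathsf t}
\newcommand{\vv}{\mathsf v}
\newcommand{\ff}{\mathbf f}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\begin{document}

\title[A short proof of the two weight local $Tb$ theorem]{A short proof of the two weight local $Tb$ theorem for fractional singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
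We give a short, self-contained proof of the two weight local $Tb$ theorem of Grigoriadis, Paparizos, Sawyer, Shen and Uriarte-Tuero for fractional singular integrals on $\R^n$. The martingales are built on iterated Whitney decompositions. On such a tree the stopping form is bounded by Cauchy--Schwarz and the Carleson embedding theorem, without a bottom/up corona or a recursion, and functional energy is controlled by a covering argument. Only Lipschitz regularity of the kernel is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A local $Tb$ theorem reduces the boundedness of a singular integral to its behaviour on one function per cube, and leaves the choice of these functions almost free. Grigoriadis, Paparizos, Sawyer, Shen and Uriarte-Tuero \cite{GPSSU} proved such a theorem for operators from $L^2(\sigma)$ to $L^2(\omega)$, where $\sigma$ and $\omega$ are measures on $\R^n$ subject to Muckenhoupt and energy conditions. Their proof fills a monograph. The aim of this paper is to prove the same theorem in a few pages. We first recall where it comes from.

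\subsection{Two weight $T1$ theorems}
The $T1$ theorem is due to David and Journ\'e \cite{DaJo}. Nazarov, Treil and Volberg \cite{NTV4} obtained a two weight version for the Hilbert transform under a pivotal condition, and Lacey, Sawyer and Uriarte-Tuero \cite{LSU} introduced the weaker energy condition. The characterization for the Hilbert transform was completed in \cite{LSSU,Lac}, and Hyt\"onen \cite{Hyt} admitted common point masses. Extensions to $\R^n$ under side conditions are in \cite{SSU1,SSU2,LaWi}.

Two steps carry most of the difficulty in this line of work. One is the \emph{functional energy} inequality of \cite{LSSU}, which rests on Sawyer's two weight theorem for the Poisson integral \cite{Saw1}. The other is Lacey's estimate of the \emph{stopping form} \cite{Lac}. Sawyer \cite{Saw2} reorganized both, keeping the core of Lacey's argument. Recently Li, Shen, Volberg and Wick \cite{LSVW} proved a $T1$ theorem for the vector Riesz transform with no energy condition, using cancellation against polynomials.

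\subsection{$Tb$ theorems}
David, Journ\'e and Semmes \cite{DJS} replaced the function $1$ by an accretive function, and Christ \cite{Chr} allowed that function to vary with the cube. For a single nondoubling measure, local $Tb$ theorems were proved in \cite{NTV2,HyMa,LaMa}. The first two weight local $Tb$ theorem, on the line, is due to Sawyer, Shen and Uriarte-Tuero \cite{SSU3}, and \cite{GPSSU} extends it to $\R^n$. Li, Sawyer, Shen and Wick \cite{LSSW} have a two weight $Tb$ theorem for the Riesz transform with one positive testing function for each measure. The theorems of \cite{LSVW,LSSW} do not cover general kernels with local testing families, and we know of no proof of the following result other than the one in \cite{GPSSU}.

\begin{thm}[\cite{GPSSU}]\label{brief}
Let $T^\alpha$ be a standard $\alpha$-fractional singular integral on $\R^n$, and let $(\sigma,\omega)$ satisfy the Muckenhoupt and energy conditions. Let $\mathbf b$ and $\mathbf b^*$ be $p$-weakly accretive families for $\sigma$ and $\omega$, with $p>2$. Then $T^\alpha$ is bounded from $L^2(\sigma)$ to $L^2(\omega)$ if and only if the $\mathbf b$-testing and $\mathbf b^*$-testing conditions hold.
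\end{thm}

The precise statement is Theorem \ref{main}. The only outside result used in its proof is the dyadic maximal theorem.

\subsection{The obstacles and their removal}
The proof is short for the following reasons.
\begin{enumerate}
\item \textbf{The tree.} We take the children of a cube to be its Whitney cubes. Every cube of the tree then lies well inside its parent, so Poisson integrals behave as they do in a dyadic model.
\item \textbf{The stopping form.} On this tree the Poisson integral is replaced by an increasing function $\Psi$ of the cube. The energy carried by the cubes with $\Psi\approx\lambda$ is a Carleson measure of norm $O(\lambda^{-2})$, and the Carleson embedding theorem finishes the estimate. No admissible collections, size functionals or straddling lemmas are needed.
\item \textbf{Functional energy.} A Vitali argument gives a weak type Poisson inequality, and truncation turns it into the strong inequality that we need. This replaces the Poisson theorem and both of its testing conditions.
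\item \textbf{The testing functions.} A change of measure gives a Bessel inequality for the martingale differences whose constant depends only on $L^p$ averages. One truncation of the testing functions then suffices, and no reverse H\"older control is needed.
\item \textbf{The nearby form.} One decomposition of the second function replaces the iterated surgery.
\item \textbf{The kernel.} We apply the Bessel inequality to the kernel itself. There is no Taylor expansion, so H\"older continuity of the gradient is not used.
\end{enumerate}

\subsection{Borrowed ideas and an open problem}
Random grids, surgery and adapted martingale differences come from \cite{NTV2,NTV3}. Stopping on the testing condition, and introducing goodness only after ordering the cubes by size, follow \cite{HyMa}. Energy stopping times, and the splitting into paraproduct, stopping and far terms, come from \cite{NTV4,LSU,LSSU}. The removal of one common atom is from \cite{SSU2}. From \cite{SSU3,GPSSU} we take the truncation of the testing functions and the use of the original testing functions in the nearby form. Our tree was suggested by their `body' of a cube and their `indented corona'. Passing from weak to strong type by truncation is Maz'ya's device \cite{Maz}, and splitting an increasing sum into dyadic levels is standard for Hardy inequalities. Carleson embedding on subtrees selected by a sum over ancestors also appears, in another setting, in \cite{LSVW}.

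The case $p=2$, posed as a problem in \cite{GPSSU}, is not settled here. We use $p>2$ in Subsection \ref{sub red} and in Lemma \ref{bessel}.

\section{Statement of the theorem and preliminaries}

Throughout, $0\le\alpha<n$, $d=n-\alpha$, and $\sigma,\omega$ are locally finite positive Borel measures on $\R^n$. Cubes are half open, with sides parallel to the axes, centre $x_Q$ and side length $\ell(Q)$. The symbol $\subset$ permits equality, and $\dist$ refers to the maximum norm. We write $|Q|_\sigma$ for measure, $\|\cdot\|_\sigma$ for the $L^2(\sigma)$ norm, and $E^\sigma_Q$ for the average over $Q$, which is $0$ if $|Q|_\sigma=0$.

\subsection{Kernels and truncations}
A standard kernel in the sense of \cite{GPSSU} is real, is $O(|x-y|^{-d})$, and has a gradient that is $O(|x-y|^{-d-1})$ and satisfies a H\"older condition. The operator is defined through smooth truncations, such as the tangent line truncations. These are bounded and inherit the first two estimates uniformly.

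We fix one truncation $K$. We use only that $K$ is a bounded real Borel function, that $|K(x,y)|\le C_{CZ}|x-y|^{-d}$, and that
\begin{equation}\label{lip}
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le \frac{C_{CZ}\,|x-x'|}{(\ell(Q)+|y-x_Q|)^{d+1}},\qquad x,x'\in\overline Q,\quad y\notin 3Q .
\end{equation}
This follows from the gradient bound, after a change in $C_{CZ}$. Put
\[
Tf(x)=\int K(x,y)f(y)\,d\sigma(y),\qquad T^*g(y)=\int K(x,y)g(x)\,d\omega(x).
\]
Let $\fN$ be the norm of $T:L^2(\sigma)\to L^2(\omega)$. As in \cite{GPSSU}, the truncated operator is taken to be bounded a priori, so $\fN<\infty$.

\subsection{Accretive families and testing conditions}
A family $\mathbf b=\{b_Q\}$, indexed by all cubes, is \emph{$p$-weakly $\sigma$-accretive} if $b_Q$ vanishes off $Q$ and
\[
0<c_{\mathbf b}\le E^\sigma_Qb_Q\le (E^\sigma_Q|b_Q|^p)^{1/p}\le C_{\mathbf b}
\]
whenever $|Q|_\sigma>0$. Let $\mathbf b^*$ be such a family for $\omega$, with the same constants. The testing constants $\mathfrak T,\mathfrak T^*$ are the least numbers such that, for all cubes,
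\[
\int_Q|Tb_Q|^2d\omega\le\mathfrak T^2|Q|_\sigma,\qquad \int_Q|T^*b^*_Q|^2d\sigma\le(\mathfrak T^*)^2|Q|_\omega .
\]

\subsection{Muckenhoupt conditions}
Among the common atoms of $\sigma$ and $\omega$ in $Q$, let $z_Q$ be one of largest $\omega$-mass. If there is none, read $\{z_Q\}$ as the empty set. Put
\[
\mathcal A_2^\alpha=\sup_Q|Q|_\omega\int_{Q^c}\frac{d\sigma(y)}{(\ell(Q)+|y-x_Q|)^{2d}},\qquad
A_2^{\alpha,\mathrm{punct}}=\sup_Q\frac{|Q\setminus\{z_Q\}|_\omega\,|Q|_\sigma}{\ell(Q)^{2d}} .
\]
Then $\mathfrak A_2^\alpha$ is the sum of these two constants and their duals, in which $\sigma$ and $\omega$ are interchanged.

\subsection{Energy conditions}
Write
\[
\pp(Q,h)=\int\frac{|h(y)|\,d\sigma(y)}{(\ell(Q)+|y-x_Q|)^{d+1}},\qquad V(Q)=\min_{z\in\R^n}\int_Q|x-z|^2d\omega(x).
\]
Thus $\pp(Q,h)$ is $\mathrm P^\alpha(Q,|h|\sigma)/\ell(Q)$ in the notation of \cite{GPSSU}. The minimum is attained at the $\omega$-barycentre $m_Q\in\overline Q$. The energy constant $\mathcal E_2^\alpha$ is the least number such that
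\[
\sum_i\pp(Q_i,\one_I)^2\,V(Q_i)\le(\mathcal E^\alpha_2)^2|I|_\sigma
\]
for all cubes $I$ and all pairwise disjoint subcubes $Q_i$ of $I$.\footnote{It makes no difference whether the $Q_i$ are required to fill $I$, since the complement in $I$ of finitely many subcubes is a countable disjoint union of cubes.} Let $\mathfrak E_2^\alpha$ be the sum of $\mathcal E_2^\alpha$ and its dual.

\subsection{The theorem}
\begin{thm}\label{main}
Let $K$ be as above, let $p>2$, and let $\mathbf b,\mathbf b^*$ be $p$-weakly accretive for $\sigma,\omega$ respectively. Then
\[
\mathfrak T+\mathfrak T^*\lesssim\fN\lesssim\mathfrak T+\mathfrak T^*+\sqrt{\mathfrak A_2^\alpha}+\mathfrak E_2^\alpha .
\]
The implied constants depend only on $n,\alpha,p,C_{CZ},c_{\mathbf b},C_{\mathbf b}$.
\end{thm}

The constants do not depend on the truncation, so Theorem \ref{brief} follows by taking suprema over truncations. The left inequality is immediate from $\|b_Q\|_\sigma^2\le C_{\mathbf b}^2|Q|_\sigma$ and its dual.

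\subsection{Merging the testing and energy conditions}\label{sub red}
For a function $u$ and a cube $I$ define
\[
[u]_I^2=\int_I|Tu|^2d\omega+\sup\sum_i\pp(Q_i,u)^2V(Q_i),
\]
where the supremum is over pairwise disjoint subcubes $Q_i$ of $I$. This is a seminorm in $u$, and $\sum_i[u]_{I_i}^2\le[u]_I^2$ for disjoint subcubes $I_i$ of $I$.

\begin{prop}\label{core}
Let $2<p<\infty$ and $\N>0$, and suppose that $\mathfrak A_2^\alpha\le\N^2$. Suppose that for every cube $Q$ there is a real function $b_Q$, vanishing off $Q$, with
\begin{equation}\label{hyp}
\int b_Q\,d\sigma=|Q|_\sigma,\qquad\int|b_Q|^pd\sigma\le C_0|Q|_\sigma,\qquad[b_Q]_Q^2\le\N^2|Q|_\sigma .
\end{equation}
Suppose also that there are functions $b_Q^*$ satisfying the dual conditions. Then $\fN\lesssim\N$, with a constant depending only on $n,\alpha,p,C_{CZ},C_0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{core}]
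We may assume $p<\infty$ and $\fN>0$. Since $K$ is real, we may replace the testing functions by their real parts. For large $\Lambda$ let $\tilde b_Q=b_Q\one_{\{|b_Q|\le\Lambda\}}$. Then
\[
\|b_Q-\tilde b_Q\|_\sigma\le\varepsilon|Q|_\sigma^{1/2},\qquad\text{where }\varepsilon=C_{\mathbf b}^{p/2}\Lambda^{1-p/2}.
\]
Hence $E_Q^\sigma\tilde b_Q\ge c_{\mathbf b}/2$ once $\varepsilon\le c_{\mathbf b}/2$, and
$[\tilde b_Q]_Q\le(\mathfrak T+\varepsilon\fN+\Lambda\mathcal E_2^\alpha)|Q|_\sigma^{1/2}$.
Divide $\tilde b_Q$ by its average, and treat $\mathbf b^*$ in the same way. Proposition \ref{core}, with $C_0=(2C_{\mathbf b}/c_{\mathbf b})^p$, gives
\[
\fN\le C\big(\mathfrak T+\mathfrak T^*+\varepsilon\fN+\Lambda\mathfrak E_2^\alpha+\sqrt{\mathfrak A_2^\alpha}\big)
\]
with $C$ independent of $\Lambda$. Choose $\Lambda$ so large that $C\varepsilon\le\frac12$.
\end{proof}

From now on the hypotheses of Proposition \ref{core} are in force, and all functions are real.

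\subsection{Separated functions}
For $t>0$ let
\[
\Pi_t(u,v)=\iint_{|x-y|\ge t}\frac{t}{|x-y|^{d+1}}\,|u(y)||v(x)|\,d\sigma(y)\,d\omega(x).
\]

\begin{lem}\label{sep}
We have $\Pi_t(u,v)\lesssim\N\|u\|_\sigma\|v\|_\omega$. If $v$ vanishes off $Q$, $\int v\,d\omega=0$, and $u$ vanishes on $3Q$, then
\begin{align}
|\langle Tu,v\rangle_\omega|&\lesssim\pp(Q,u)\,V(Q)^{1/2}\|v\|_\omega,\label{sep1}\\
|\langle Tu,v\rangle_\omega|&\lesssim\frac{\ell(Q)}{t}\,\Pi_t(u,v)\qquad\text{for }0<t\le\dist(Q,\{u\ne0\}).\label{sep2}
\end{align}
\end{lem}

\begin{proof}
Tile $\R^n$ by cubes of side $t/(2n)$. Points with $t\le|x-y|<2t$ lie in distinct tiles $Q',Q''$ at distance less than $2t$. Each tile belongs to boundedly many such pairs, and $|Q'|_\omega|Q''|_\sigma\lesssim\mathcal A_2^\alpha t^{2d}$. By Cauchy--Schwarz,
\[
\iint_{t\le|x-y|<2t}|u(y)||v(x)|\,d\sigma\,d\omega\lesssim\N t^d\|u\|_\sigma\|v\|_\omega .
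\]
Apply this with $2^it$ in place of $t$ and sum over $i\ge0$ to get the first claim. For the other two, replace $K(x,y)$ by $K(x,y)-K(m_Q,y)$ and use \eqref{lip}.
\end{proof}

\subsection{The Whitney tree and its coronas}
The \emph{children} of a cube $I$ are the maximal dyadic subcubes $I'$ of $I$ with $3I'\subset I$. They are disjoint and cover the interior of $I$. We denote their collection by $\ch(I)$.

Fix a cube $I_0$ whose dyadic subcubes all have $\sigma$-null boundary. The \emph{Whitney tree} $\W$ consists of $I_0$, its children, their children, and so on. The parent of $I$ in $\W$ is $\pi I$, so that $3I\subset\pi I$. The ordinary martingale differences
\[
\Delta_Ih=\sum_{I'\in\ch(I)}(E^\sigma_{I'}h-E^\sigma_Ih)\one_{I'},\qquad I\in\W,
\]
are orthogonal in $L^2(\sigma)$.

We use the Carleson embedding theorem in the following form. If $\nu_I\ge0$ and $\sum_{I\subset R}\nu_I\le C|R|_\sigma$ for all $R\in\W$, then for $1\le q<2$,
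\begin{equation}\label{CET}
\sum_{I\in\W}\nu_I\,(E^\sigma_I|h|^q)^{2/q}\lesssim_q C\|h\|_\sigma^2 .
\end{equation}
Indeed, comparing distribution functions bounds the left side by $C\int(\mathcal M|h|^q)^{2/q}d\sigma$, where $\mathcal M$ is the dyadic maximal operator of $\sigma$.

Now fix $f\in L^2(\sigma)$ that vanishes off $I_0$ and has $\int f\,d\sigma=0$. For $I\subset A$ in $\W$ let
\[
a_A=E^\sigma_A|f|,\qquad\mu_A(I)=\int_I(1+|b_A|^p)\,d\sigma+\N^{-2}[b_A]_I^2 .
\]
The set function $\mu_A$ is superadditive, and $\mu_A(A)\le(2+C_0)|A|_\sigma$.

\begin{dfn}
The \emph{stopping children} of $A$ are the maximal $I\in\W$, $I\subsetneq A$, for which
\[
\int_Ib_A\,d\sigma\le\tfrac12|I|_\sigma,\quad\text{or}\quad\int_I|f|\,d\sigma>\Gamma a_A|I|_\sigma,\quad\text{or}\quad\mu_A(I)>\Gamma|I|_\sigma .
\]
Starting from $I_0$ and iterating, we obtain the family $\A$ of \emph{stopping cubes}. Let $A(I)$ be the smallest stopping cube containing $I$, and let $\C_A=\{I\in\W:A(I)=A\}$ be the \emph{corona} of $A$.
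\end{dfn}

Let $\Omega$ be the union of the stopping children of the first kind. Then
\[
|A|_\sigma=\int b_A\,d\sigma\le\tfrac12|A|_\sigma+C_0^{1/p}|A|_\sigma^{1/2}|A\setminus\Omega|_\sigma^{1/2},
\]
so $|A\setminus\Omega|_\sigma\ge c|A|_\sigma$ with $c=\frac14C_0^{-2/p}$. The other stopping children have total measure at most $(3+C_0)|A|_\sigma/\Gamma$. We fix $\Gamma=2(3+C_0)/c$. The stopping children of $A$ then have total measure at most $(1-c/2)|A|_\sigma$. Iteration and \eqref{CET} give
\begin{equation}\label{carl}
\sum_{A\in\A:\,A\subset R}|A|_\sigma\lesssim|R|_\sigma\quad(R\in\W),\qquad\sum_{A\in\A}a_A^2|A|_\sigma\lesssim\|f\|_\sigma^2 .
\end{equation}

A $\sigma$-null cube of $\W$ is always a stopping cube and is alone in its corona. For such a cube $I$ we put $c_I=0$ below, and its corona contributes nothing. In every other corona,
\begin{equation}\label{corona}
E^\sigma_Ib_A\ge\tfrac12,\qquad E^\sigma_I|f|\le\Gamma a_A,\qquad\mu_A(I)\le\Gamma|I|_\sigma,\qquad I\in\C_A .
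\end{equation}

\subsection{Martingale differences}
For $I\in\W$ define
\[
c_I=\frac{E^\sigma_If}{E^\sigma_Ib_{A(I)}},\qquad B_I=c_Ib_{A(I)},\qquad U_I=B_I-B_{\pi I}\ \ (I\neq I_0),\qquad\square_If=\sum_{I'\in\ch(I)}\one_{I'}U_{I'} .
\]
Note that $B_I$ lives on all of $A(I)$, that $B_{I_0}=0$, and that $|c_I|\lesssim a_{A(I)}$. Since $\int_IB_I\,d\sigma=\int_If\,d\sigma$, each $\square_If$ has $\sigma$-mean zero.

For $I,L\in\C_A$ we have
\[
(c_I-c_L)E^\sigma_Ib_A=(E^\sigma_If-E^\sigma_Lf)-c_L(E^\sigma_Ib_A-E^\sigma_Lb_A).
\]
Let $\ff_A=(f,a_Ab_A)$, an $\R^2$-valued function. This identity, \eqref{corona}, orthogonality and \eqref{carl} give
\begin{equation}\label{osc}
|c_I-c_L|\lesssim|E^\sigma_I\ff_A-E^\sigma_L\ff_A|\quad(I,L\in\C_A),\qquad\sum_{A\in\A}\sum_{I\in\C_A}\|\Delta_I\ff_A\|_\sigma^2\lesssim\|f\|_\sigma^2 .
\end{equation}

We measure the differences by the nonnegative numbers $\delta_I$ and $\gamma_I$, where
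\[
\delta_I^2=\begin{cases}|c_I-c_{\pi I}|^2|I|_\sigma&\text{if }I\notin\A,\\ a_I^2|I|_\sigma+a_A^2\mu_A(I)&\text{if $I$ is a stopping child of $A$},\end{cases}
\qquad\gamma_I^2=\sum_{I'\in\ch(I)}\delta_{I'}^2 .
\]
From \eqref{hyp} and \eqref{corona} we read off
\begin{equation}\label{U}
\|\one_IU_I\|_\sigma\lesssim\delta_I,\qquad[U_I]_I\lesssim\N\delta_I,\qquad\|\square_If\|_\sigma\lesssim\gamma_I .
\end{equation}
From \eqref{osc}, \eqref{carl} and the superadditivity of $\mu_A$ we get
\begin{equation}\label{sq}
\sum_{I\in\W}\gamma_I^2=\sum_{I\neq I_0}\delta_I^2\lesssim\|f\|_\sigma^2 .
\end{equation}

\begin{lem}[Bessel inequality]\label{bessel}
For $h\in L^2(\sigma)$,
\[
\sum_{I:\,\gamma_I>0}\gamma_I^{-2}|\langle h,\square_If\rangle_\sigma|^2\lesssim\|h\|_\sigma^2 .
\]
\end{lem}

\begin{proof}
Put $h_I=(E^\sigma_I|h|^{p'})^{1/p'}$, and note that $p'<2$. For $A\in\A$ let
\[
b=b_A,\qquad d\tau=(1+|b|^p)\,d\sigma,\qquad\beta=\frac b{1+|b|^p},\qquad H=h\beta .
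\]
Then $b\,d\sigma=\beta\,d\tau$ and $\beta^2d\tau\le d\sigma$. Write $\Delta^\tau_I$ for the martingale differences of $\tau$.

Let $I\in\C_A$, and let $A'$ run over $\ch(I)\cap\A$. We have $\square_If=Db+\sum_{A'}c_{A'}b_{A'}$, where $D$ equals $-c_I$ on each $A'$ and $c_{I'}-c_I$ on each other child $I'$. Since $|I'|_\tau\le\mu_A(I')$ for every child, $\|D\|_\tau\lesssim\gamma_I$.

Let $z=\int_Ihb\,d\sigma/\int_Ib\,d\sigma$. Then $|z|\lesssim h_I$ by \eqref{corona}, and $H-z\beta$ has $\tau$-mean zero on $I$. As $\square_If$ has mean zero,
\[
\langle h,\square_If\rangle_\sigma=\langle h-z,\square_If\rangle_\sigma=\int D\,\Delta^\tau_I(H-z\beta)\,d\tau+\sum_{A'}c_{A'}\int(h-z)b_{A'}\,d\sigma .
\]
The term indexed by $A'$ is $O(a_{A'}(h_{A'}+h_I)|A'|_\sigma)$. Therefore
\[
\gamma_I^{-2}|\langle h,\square_If\rangle_\sigma|^2\lesssim\|\Delta_I^\tau H\|_\tau^2+\nu_Ih_I^2+\sum_{A'}h_{A'}^2|A'|_\sigma,\qquad\nu_I=\|\Delta_I^\tau\beta\|_\tau^2+\sum_{A'}|A'|_\sigma .
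\]
The cubes of $\C_A$ inside a cube $R$ contribute at most $|R\cap A|_\sigma$ to $\sum\|\Delta_I^\tau\beta\|^2_\tau$. So $\nu$ is a Carleson sequence by \eqref{carl}, and \eqref{CET} controls the sum over $I$ of the last two terms.

For the first term, let $F$ run over the stopping children of $A$. Replacing $H$ on each $F$ by its $\tau$-average does not change $\Delta^\tau_IH$ for $I\in\C_A$. Hence
\[
\sum_{I\in\C_A}\|\Delta_I^\tau H\|_\tau^2\le\int_{A\setminus\bigcup F}h^2d\sigma+\sum_{F:\,|F|_\sigma>0}\frac1{|F|_\tau}\Big|\int_Fhb\,d\sigma\Big|^2 .
\]
By H\"older's inequality, $\tau\ge\sigma$ and $p>2$, the term indexed by $F$ is at most
\[
|F|_\tau^{2/p-1}|F|_\sigma^{2/p'}h_F^2\le|F|_\sigma h_F^2 .
\]
The sets $A\setminus\bigcup F$ are pairwise disjoint, so \eqref{CET} and \eqref{carl} allow us to sum over $A$.
\end{proof}

\subsection{Plan of the proof}
The diagram shows the forms to be estimated and the bound obtained for each.
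\[
\begin{array}{ccccccccc}
\Theta&=&\Theta_{\rm below}&+&\Theta_{\rm disj}&+&\Theta_{\rm near}&+&\Theta_{\rm bad}\\
&&\downarrow&&\fbox{$\N$}&&\fbox{$C_r(\eta^{-2}\N+\eta^{1/4}\fN)$}&&\fbox{$2^{-r/8}\fN$}\\[4pt]
&&\mathsf S_{\rm para}&+&\mathsf S_{\rm stop}&+&\mathsf S_{\rm far}&&\\
&&\fbox{$\N$}&&\fbox{$\N$}&&\fbox{$\N$}&&
\end{array}
\]

\section{Splitting the form}

\subsection{Normalizations}
It suffices to estimate $\langle Tf,g\rangle_\omega$ for compactly supported $f$ and $g$. Proposition \ref{core} is invariant under translations and dilations. So we may assume that $f$ and $g$ vanish off $Q_0=[\frac12,1)^n$, and that neither measure charges a hyperplane $\{x_i=q\}$ with $q$ a dyadic rational.

Subtract $(E^\sigma_{Q_0}f)b_{Q_0}$ from $f$ and $(E^\omega_{Q_0}g)b^*_{Q_0}$ from $g$. This increases the norms by at most a constant factor. By the testing conditions, it changes $\langle Tf,g\rangle_\omega$ by $O(\N\|f\|_\sigma\|g\|_\omega)$. Since $\fN<\infty$, it is therefore enough to prove that for every $\varepsilon>0$,
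\begin{equation}\label{goal}
|\langle Tf,g\rangle_\omega|\le C_\varepsilon\N+\varepsilon\fN
\end{equation}
when, in addition, $f$ and $g$ have mean zero and norm at most $1$.

For dyadic rational points $\xi,\xi'\in[0,\frac12)^n$, the cubes $I_0=\xi+[0,1)^n$ and $J_0=\xi'+[0,1)^n$ contain $Q_0$. Let $\W$ and $\W'$ be their Whitney trees. Construct $\square_If$ and $\gamma_I$ on $\W$ as above. Construct $\square_Jg$ and $\gamma^*_J$ on $\W'$ in the same way, using $\omega$, $T^*$ and $\mathbf b^*$. Put
\[
f_k=\sum_{I\in\W:\,\ell(I)=2^{-k}}\square_If,\qquad g_j=\sum_{J\in\W':\,\ell(J)=2^{-j}}\square_Jg .
\]
The summands in each sum have disjoint supports. By \eqref{U} and \eqref{sq}, $\sum_k\|f_k\|_\sigma^2+\sum_j\|g_j\|_\omega^2\lesssim1$.

Let $f^N=\sum_{k\le N}f_k$ and $g^N=\sum_{j\le N}g_j$. Their norms are $O(1)$, by \eqref{sq} and the dual form of Lemma \ref{bessel}. By telescoping, $f^N=B_I$ on each maximal $I\in\W$ with $\ell(I)<2^{-N}$. Hence $f-f^N$ has mean zero on each of these cubes, which cover $I_0$ up to a null set. The same holds for $g-g^N$.

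It follows that $\langle Tf^N,g^N\rangle_\omega\to\langle Tf,g\rangle_\omega$ uniformly in $\xi,\xi'$. Indeed, for a Lipschitz kernel the difference is $O(2^{-N})$, and on $[0,2]^{2n}$ the bounded kernel $K$ is a limit of Lipschitz kernels in $L^2(\omega\times\sigma)$. Fix $N$ so that the difference is at most $\N$ for all $\xi,\xi'$.

\subsection{Random trees}
Let $r\ge1$ be an integer and $0<\eta<1$; both are chosen in Section \ref{sec end}. Fix $N'$ with $2^{-N'}\le\eta2^{-N}$. Take $\xi,\xi'$ independent and uniformly distributed on the finite set $[0,\frac12)^n\cap2^{-N'}\mathbb Z^n$.

For $k\geq0$, call the cubes $\xi+2^{-k}(m+[0,1)^n)$, $m\in\mathbb Z^n$, the \emph{$k$-tiles}. Let $\Sigma_k$ be the complement of the union of the interiors of all grandchildren of all $k$-tiles. A cube that misses $\Sigma_k$ lies in a single one of these grandchildren.

\begin{lem}\label{prob}
If $x\in\R^n$ and $\rho2^{-k}\ge2^{-N'}$, then $\mathbf P\{\dist(x,\Sigma_k)\le\rho2^{-k}\}\lesssim\rho^{1/2}$.
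\end{lem}

\begin{proof}
If a child of $I$ has side $2^{-s}\ell(I)$, its dyadic parent touches $\partial I$. So there are $O(2^{s(n-1)})$ such children, and $\sum_{I'\in\ch(I)}\ell(I')^{n-1/2}\lesssim\ell(I)^{n-1/2}$. Applying this twice gives the same bound for the sum over the grandchildren $I''$.

The points of $I''$ within $t$ of $\partial I''$ have Lebesgue measure $O(t^{1/2}\ell(I'')^{n-1/2})$. Hence the points within $2\rho2^{-k}$ of $\Sigma_k$ fill a proportion $O(\rho^{1/2})$ of each $k$-tile.

Finally, add to $\xi$ an independent uniform point of $[0,2^{-N'})^n$. This makes $\xi$ uniform on $[0,\frac12)^n$ and moves the periodic set $\Sigma_k$ by at most $\rho2^{-k}$. The claim follows.
\end{proof}

\subsection{Good and bad pairs}
We have $\langle Tf^N,g^N\rangle_\omega=\Theta+\Theta^*$, where
\[
\Theta=\sum_{0\le k\le j\le N}\langle Tf_k,g_j\rangle_\omega
\]
and $\Theta^*$ is the sum over $j<k$. We estimate $\Theta$. The form $\Theta^*$ is handled by interchanging the two measures. The missing diagonal does no harm, because the terms with $j-k\le r$ are estimated in absolute value. Let $\Theta_{\rm near}$ be the sum of these terms.

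The rest of $\Theta$ is the sum of $\langle Tf_k,\square_Jg\rangle_\omega$ over the pairs $(k,J)$ with $J\in\W'$, $\ell(J)=2^{-j}$, $j\le N$ and $0\le k<j-r$.

\begin{dfn}
Such a pair $(k,J)$ is \emph{good} if $\dist(J,\Sigma_i)>2^{-(i+j)/2}$ for all $0\le i\le k$, and \emph{bad} otherwise.
\end{dfn}

Let $\Theta_{\rm bad}$ be the sum over the bad pairs. For a good pair, $J$ lies in a child $I_{k,J}$ of a $k$-tile, and indeed in a child of $I_{k,J}$. Put
\[
\Theta_{\rm below}=\sum_{\rm good}\langle T(\one_{I_{k,J}}f_k),\square_Jg\rangle_\omega,\qquad
\Theta_{\rm disj}=\sum_{\rm good}\langle T(\one_{\R^n\setminus I_{k,J}}f_k),\square_Jg\rangle_\omega .
\]

We can dispose of the bad form at once. Fix $\xi'$, and hence the functions $\square_Jg$. By Lemma \ref{prob}, a pair $(k,J)$ is bad with probability $\lesssim\sum_{i\le k}2^{-(j-i)/4}\lesssim2^{-(j-k)/4}$. Grouping the pairs by $s=j-k$ and using Cauchy--Schwarz, we get
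\begin{equation}\label{bad}
\mathbf E|\Theta_{\rm bad}|\lesssim\fN\sum_{s>r}\Big(\mathbf E\sum_{J:\,(j-s,J)\text{ bad}}\|\square_Jg\|_\omega^2\Big)^{1/2}\lesssim2^{-r/8}\fN .
\end{equation}

\section{Disjoint form}

For a good pair, $\dist(J,\R^n\setminus I_{k,J})>t$, where $t=2^{-(k+j)/2}\ge\ell(J)$. Apply \eqref{sep2} and sum over the cubes $J$ of side $2^{-j}$. The terms with given $k$ and $j$ then contribute at most a constant times $2^{-(j-k)/2}\Pi_t(f_k,g_j)$. By Lemma \ref{sep},
\begin{equation}\label{disj}
|\Theta_{\rm disj}|\lesssim\N\sum_{k\le j}2^{-(j-k)/2}\|f_k\|_\sigma\|g_j\|_\omega\lesssim\N .
\end{equation}

\section{Nearby form}

Let $Z_k=\{x:\dist(x,\Sigma_k)\le\eta2^{-k}\}$.

\begin{lem}\label{nearlem}
Let $I\in\W$ with $\ell(I)=2^{-k}$, and let $v\in L^2(\omega)$ vanish off $5I\setminus Z_k$. Then
\[
|\langle T\square_If,v\rangle_\omega|\lesssim(\eta^{-2}\N+\eta^{1/2}\fN)\,\gamma_I\|v\|_\omega .
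\]
\end{lem}

\begin{proof}
Write $u=\square_If$. Tile $\R^n$ by cubes $Q$ of side $t=\eta2^{-k}/2$, and let $Z$ be the set of points within $\eta t$ of their boundaries. By averaging over translates, we can place the tiling so that $\|\one_Zu\|_\sigma\lesssim\eta^{1/2}\|u\|_\sigma$. Decompose
\[
v=v_0+\sum_Qv_Q,\qquad v_0=\sum_Q(E^\omega_Qv)\,b^*_Q,\qquad v_Q=\one_Q(v-v_0).
\]
Then $\|v_0\|_\omega\lesssim\|v\|_\omega$, and each $v_Q$ has $\omega$-mean zero.

\emph{The function $v_0$.} We have
\[
\langle Tu,v_0\rangle_\omega=\langle T(\one_Zu),v_0\rangle_\omega+\sum_Q(E^\omega_Qv)\langle\one_{Q\setminus Z}u,T^*b_Q^*\rangle_\sigma+\sum_Q\langle T(\one_{Q\setminus Z}u),\one_{Q^c}v_0\rangle_\omega .
\]
The first term is $O(\eta^{1/2}\fN\gamma_I\|v\|_\omega)$. The second is $O(\N\gamma_I\|v\|_\omega)$, by dual testing and Cauchy--Schwarz. The third involves only points with $\eta t\le|x-y|\lesssim\ell(I)$. The size bound for $K$ shows that it is $O(\eta^{-2}\Pi_{\eta t}(u,v_0))$, and Lemma \ref{sep} applies.

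\emph{The functions $v_Q$.} If $v_Q\ne0$, then $Q$ contains a point outside $Z_k$, so $3Q$ misses $\Sigma_k$. Thus either $3Q\cap I=\emptyset$, or $3Q$ lies in a child $I'$ of $I$. In the second case write
\[
u=U_{I'}-\one_{\R^n\setminus I'}U_{I'}+\one_{\R^n\setminus I'}u .
\]
By \eqref{sep2}, the cubes of the first case and the last summand of the second case together contribute $O(\Pi_t(u,v-v_0))$. By \eqref{sep1} and \eqref{U}, the remaining two summands contribute at most a constant times
\[
\sum_{I'\in\ch(I)}[U_{I'}]_{I'}\,\|\one_{I'}(v-v_0)\|_\omega\lesssim\N\gamma_I\|v\|_\omega .\qedhere
\]
\end{proof}

Now $\Theta_{\rm near}$ is the sum of $\langle T\square_If,\square_Jg\rangle_\omega$ over the pairs with $\ell(I)=2^{-k}$, $\ell(J)=2^{-j}$ and $0\le j-k\le r$. By \eqref{sep2}, the pairs with $I\cap3J=\emptyset$ contribute at most a constant times
\[
\sum_{0\le j-k\le r}\Pi_{2^{-j}}(f_k,g_j)\lesssim r\N .
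\]
For every other pair $J\subset5I$, and each cube occurs in at most $C_r$ of these pairs. Lemma \ref{nearlem}, with $v=\one_{\R^n\setminus Z_k}\square_Jg$, gives
\[
|\langle T\square_If,\square_Jg\rangle_\omega|\lesssim(\eta^{-2}\N+\eta^{1/2}\fN)\gamma_I\gamma_J^*+\fN\gamma_I\|\one_{Z_k}\square_Jg\|_\omega .
\]
Sum by Cauchy--Schwarz and \eqref{sq}. The set $Z_k$ depends only on $\xi$, and $g_j$ only on $\xi'$. So Lemma \ref{prob} gives $\mathbf E\|\one_{Z_k}g_j\|_\omega^2\lesssim\eta^{1/2}\mathbf E\|g_j\|_\omega^2$. We conclude that
\begin{equation}\label{near}
\mathbf E|\Theta_{\rm near}|\le C_r(\eta^{-2}\N+\eta^{1/4}\fN).
\end{equation}

\section{Below form}

From here on $\xi$ and $\xi'$ are fixed. We shall prove that $|\Theta_{\rm below}|\lesssim\N$.

\subsection{Passing to one tree}
Let $(k,J)$ be good, and let $I$ be the $k$-tile containing $J$. If $I\notin\W$, then $\one_{I_{k,J}}f_k=0$. If $I\in\W$, then $\one_{I_{k,J}}f_k=\one_{I_{k,J}}U_{I_{k,J}}$.

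For fixed $J$, the integers $k$ with $(k,J)$ good form an initial segment. So the tiles $I\in\W$ that occur, if there are any, form a chain in $\W$ starting at $I_0$. Let $W=W(J)$ be the grandchild of the last of them that contains $J$. The sum of $\one_{I_{k,J}}f_k$ over the good $k$ is then
\[
\psi_W=\sum_{L\in\W:\ \pi W\subset L\subsetneq I_0}\one_LU_L .
\]
This function vanishes off $I_0$, and by telescoping
\begin{equation}\label{psi}
\psi_W=B_{\pi W}\ \text{ on }\pi W,\qquad\psi_W=B_{\pi^2L}\ \text{ on }\pi^2L\setminus\pi L\quad(W\subset L\in\W).
\end{equation}

Group the cubes $J$ according to $W(J)$, and write
\[
\sum_{J:\,W(J)=W}\square_Jg=\rho_We_W,\qquad\rho_W^2=\sum_{J:\,W(J)=W}(\gamma_J^*)^2,
\]
with $e_W=0$ if $\rho_W=0$. Each $e_W$ vanishes off $W$ and has $\omega$-mean zero. Lemma \ref{bessel} for $g$, with Cauchy--Schwarz in each group, gives
\begin{equation}\label{eW}
\sum_{W\in\W}|\langle h,e_W\rangle_\omega|^2\lesssim\|h\|_\omega^2 .
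\end{equation}
Nothing more about $g$ will be used, and all cubes below belong to $\W$.

Since $\sum\rho_W^2\lesssim1$, we have $|\Theta_{\rm below}|^2\lesssim\sum_W|\langle T\psi_W,e_W\rangle_\omega|^2$. With $A=A(\pi W)$, split
\[
\psi_W=B_{\pi W}+\one_A(\psi_W-B_{\pi W})+\one_{A^c}\psi_W .
\]
Let $\mathsf S_{\rm para}$, $\mathsf S_{\rm stop}$ and $\mathsf S_{\rm far}$ be the $\ell^2$ norms in $W$ of the three resulting inner products, in this order. Then
\begin{equation}\label{three}
|\Theta_{\rm below}|\lesssim\mathsf S_{\rm para}+\mathsf S_{\rm stop}+\mathsf S_{\rm far}.
\end{equation}

\subsection{The paraproduct form}
By \eqref{eW}, testing and \eqref{carl},
\begin{equation}\label{para}
\mathsf S_{\rm para}^2\lesssim\sum_{A\in\A}a_A^2\sum_W|\langle\one_ATb_A,e_W\rangle_\omega|^2\lesssim\N^2\sum_{A\in\A}a_A^2|A|_\sigma\lesssim\N^2 .
\end{equation}

\subsection{The Energy Lemma}
Put $\ts_W(h)=\int|h|\,|T^*e_W|\,d\sigma$, which dominates $|\langle Th,e_W\rangle_\omega|$.

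\begin{lem}\label{energy}
If $M\subset L$ and $h$ vanishes on $\pi L$, then
\[
\pp(M,h)\approx\pp(L,h)\qquad\text{and}\qquad\sum_{W\subset M}\ts_W(h)^2\lesssim\pp(L,h)^2\,V(M).
\]
\end{lem}

\begin{proof}
Let $y\notin\pi L$. Then $y\notin3L$, so $\ell(M)+|y-x_M|\approx\ell(L)+|y-x_L|$. This proves the first claim. For $W\subset M$ we have
\[
T^*e_W(y)=\big\langle\one_M\big(K(\cdot,y)-K(m_M,y)\big),e_W\big\rangle_\omega .
\]
So \eqref{eW} and \eqref{lip} give
\[
\Big(\sum_{W\subset M}|T^*e_W(y)|^2\Big)^{1/2}\lesssim\frac{V(M)^{1/2}}{(\ell(M)+|y-x_M|)^{d+1}} .
\]
Integrate against $|h|\,d\sigma$ and use Minkowski's inequality.
\end{proof}

\subsection{The far form}\label{sub far}
For $F\in\A\setminus\{I_0\}$, let $\widehat F$ be the smallest stopping cube strictly containing $F$. Let $\mathcal L$ be the set of all children $L\in\ch(F)$ of such cubes $F$. For $L\in\mathcal L$ with $F=\pi L$, and for $W\in\W$, put
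\[
h_L=a_{\widehat F}|b_{\widehat F}|\,\one_{\widehat F\setminus F},\qquad w_L=\pp(L,h_L),\qquad\Phi(W)=\sum_{L\in\mathcal L:\,L\supset W}w_L .
\]
The complement of $A=A(\pi W)$ in $I_0$ is the union of the sets $\widehat F\setminus F$ with $F\supset A$. So \eqref{psi} gives
\[
|\one_{A^c}\psi_W|\lesssim\sum_{L\in\mathcal L:\,L\supset W}h_L .
\]

Next let $\vv_W=V(W)-\sum_{W'\in\ch(W)}V(W')$, which is nonnegative by the definition of $V$ as a minimum. The sum of $V$ over the $m$th generation below $M$ is $O(4^{-m}\ell(M)^2|M|_\omega)$. Hence telescoping gives
\begin{equation}\label{v}
V(M)=\sum_{W\subset M}\vv_W .
\end{equation}
Expand the square, and apply Cauchy--Schwarz and Lemma \ref{energy} with $M=L\cap L'$, the smaller of two nested cubes. This gives
\begin{equation}\label{far}
\mathsf S_{\rm far}^2\lesssim\sum_{L,L'\in\mathcal L}\ \sum_{W\subset L\cap L'}\ts_W(h_L)\ts_W(h_{L'})\lesssim\sum_{L,L'\in\mathcal L}w_Lw_{L'}V(L\cap L')=\sum_W\vv_W\Phi(W)^2 .
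\end{equation}
The right side is a functional energy. The following bound for it is proved in the Appendix.

\begin{prop}\label{func}
$\sum_W\vv_W\Phi(W)^2\lesssim\N^2\sum_{A\in\A}a_A^2|A|_\sigma$.
\end{prop}

Together with \eqref{carl}, it gives $\mathsf S_{\rm far}\lesssim\N$.

\section{Stopping form}

\begin{prop}\label{stop}
$\mathsf S_{\rm stop}\lesssim\N$.
\end{prop}

\begin{proof}
Fix $A\in\A$ and write $\ff=\ff_A$. We consider the cubes $W$ with $\pi W\in\C_A$. Below, $L$ always denotes a cube with $\pi^2L\subset A$. Put
\[
\phi_L=|b_A|\one_{\pi^2L\setminus\pi L},\qquad\theta_L=\pp(L,\phi_L),\qquad\Psi(M)=\sum_{L\supset M}\theta_L .
\]
Cubes $L$ with $\theta_L=0$ play no role and are omitted. The function $\Psi$ increases as $M$ decreases. The $\phi_L$ with $L\supset M$ have disjoint supports, so Lemma \ref{energy} gives
\begin{equation}\label{Psi}
\Psi(M)\lesssim\pp(M,b_A).
\end{equation}
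By \eqref{psi},
\[
\big|\big\langle T\big(\one_A(\psi_W-B_{\pi W})\big),e_W\big\rangle_\omega\big|\le\sum_{L\supset W}|c_{\pi W}-c_{\pi^2L}|\,\ts_W(\phi_L).
\]

\emph{The term $L=W$.} For $I\in\C_A\setminus\{A\}$, Lemma \ref{energy} and \eqref{corona} give
\[
\sum_{W\in\ch(I)}|c_I-c_{\pi I}|^2\ts_W(\phi_W)^2\lesssim|c_I-c_{\pi I}|^2[b_A]_I^2\lesssim\N^2\delta_I^2 .
\]
By \eqref{sq}, the sum over $I$ and $A$ is $O(\N^2)$.

\emph{The other terms.} Let $X_W$ be the sum over $L\supsetneq W$. All these $L$ belong to $\C_A$. For $\lambda\in2^{\mathbb Z}$ let
\[
\mathcal S_\lambda=\{W:\ \pi W\in\C_A,\ \lambda/2<\Psi(W)\le\lambda\}.
\]
For $I\in\C_A$ with $I\subset L$ put
\[
\nu_I^L=\theta_L^{-2}\sum_{W\in\ch(I)\cap\mathcal S_\lambda}\ts_W(\phi_L)^2,
\]
and put $\nu_I^L=0$ for all other $I$. Cauchy--Schwarz with the weights $\theta_L$ gives
\begin{equation}\label{CS}
\sum_{W\in\mathcal S_\lambda}X_W^2\le\lambda\sum_{L\in\C_A}\theta_L\sum_I\nu^L_I\,|c_I-c_{\pi^2L}|^2 .
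\end{equation}

Fix $\lambda$ and $L$. We claim that $\nu^L$ is a Carleson sequence of norm $O(\N^2\lambda^{-2})$. It suffices to test on cubes $R\in\C_A$ with $R\subset L$. Let $M$ run over the maximal cubes of $\mathcal S_\lambda$ inside $R$. By Lemma \ref{energy}, \eqref{Psi} and \eqref{corona},
\[
\sum_{I\subset R}\nu_I^L\lesssim\sum_MV(M)\lesssim\lambda^{-2}\sum_M\pp(M,b_A)^2V(M)\le\lambda^{-2}[b_A]_R^2\lesssim\N^2\lambda^{-2}|R|_\sigma .
\]

Let $\C_A^\lambda=\{M\in\C_A:\Psi(M)\le\lambda\}$. If $\nu_I^L\ne0$, then every cube between $I$ and $L$ belongs to $\C_A^\lambda$. So we may assume $L\in\C_A^\lambda$, and for such $I$ we have $E_I^\sigma\ff-E^\sigma_{\pi^2L}\ff=E_I^\sigma H$, where
\[
H=(E_L^\sigma\ff-E^\sigma_{\pi^2L}\ff)\one_L+\sum_{M\in\C_A^\lambda:\,M\subset L}\Delta_M\ff .
\]
Define
\[
\epsilon_M=\|\Delta_M\ff\|_\sigma^2+|E^\sigma_M\ff-E^\sigma_{\pi^2M}\ff|^2|M|_\sigma,
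\]
omitting the second term unless $\pi^2M\subset A$. By \eqref{osc}, the embedding \eqref{CET} and orthogonality,
\[
\sum_I\nu_I^L|c_I-c_{\pi^2L}|^2\lesssim\N^2\lambda^{-2}\|H\|_\sigma^2\le\N^2\lambda^{-2}\sum_{M\in\C_A^\lambda:\,M\subset L}\epsilon_M .
\]
Insert this in \eqref{CS} and sum over $L$ first:
\[
\sum_{W\in\mathcal S_\lambda}X_W^2\lesssim\N^2\sum_{M\in\C_A:\,\Psi(M)\le\lambda}\frac{\Psi(M)}\lambda\,\epsilon_M .
\]
The sum over $\lambda$ is geometric, and $X_W=0$ when $\Psi(W)=0$. Hence $\sum_WX_W^2\lesssim\N^2\sum_{M\in\C_A}\epsilon_M$.

Finally, $E^\sigma_M\ff-E^\sigma_{\pi^2M}\ff$ is the value of $\Delta_{\pi M}\ff+\Delta_{\pi^2M}\ff$ on $M$. So $\sum_{M\in\C_A}\epsilon_M\lesssim\sum_{M\in\C_A}\|\Delta_M\ff_A\|_\sigma^2$. Summing over $A$ by \eqref{osc} completes the proof.
\end{proof}

\section{Completing the proof}\label{sec end}

By \eqref{three}, \eqref{para}, \eqref{far} and Propositions \ref{func} and \ref{stop}, we have $|\Theta_{\rm below}|\lesssim\N$. Add \eqref{bad}, \eqref{disj} and \eqref{near}, and the same estimates for $\Theta^*$. This gives
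\[
|\langle Tf,g\rangle_\omega|\le\N+\mathbf E|\Theta|+\mathbf E|\Theta^*|\le C_r\eta^{-2}\N+\big(C2^{-r/8}+C_r\eta^{1/4}\big)\fN .
\]
Given $\varepsilon>0$, choose $r$ large and then $\eta$ small so that the coefficient of $\fN$ is at most $\varepsilon$. This is \eqref{goal}. Proposition \ref{core} and Theorem \ref{main} follow, once Proposition \ref{func} is proved.

\section{Appendix: functional energy}

\subsection{A weak type Poisson inequality}

\begin{lem}\label{weak}
Let $h\in L^2(\sigma)$ and $\lambda>0$. If the cubes $W$ are pairwise disjoint and each satisfies $\pp(W,h)\ge\lambda$, then
\[
\lambda^2\sum_WV(W)\lesssim A_2^{\alpha,\mathrm{punct}}\|h\|_\sigma^2 .
\]
\end{lem}

\begin{proof}
We may assume that the family is finite. Since $\pp(W,h)\lesssim\sum_{s\ge0}\ell(2^sW)^{-d-1}\int_{2^sW}|h|\,d\sigma$, we can assign to each $W$ an integer $s\ge0$ for which $Q=2^sW$ satisfies
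\begin{equation}\label{big}
\int_Q|h|\,d\sigma\gtrsim2^{-s/2}\lambda\,\ell(Q)^{d+1}.
\end{equation}
Fix $s$, and consider the cubes $W$ to which it is assigned. Selecting greedily by size, choose disjoint cubes $Q$ among the $2^sW$ so that each $2^sW$ meets a chosen cube at least as large. Attach $W$ to one such $Q$. Then $W\subset3Q$ and $\ell(W)\le2^{-s}\ell(Q)$.

Let $z=z_{3Q}$. In the minimum defining $V(W)$, use the point $z$ if $z\in W$, and the centre of $W$ otherwise. This gives $V(W)\le n\,\ell(W)^2|W\setminus\{z\}|_\omega$. By the punctured condition, \eqref{big} and Cauchy--Schwarz,
\[
|Q|_\sigma\sum_{W\text{ attached to }Q}V(W)\lesssim4^{-s}A_2^{\alpha,\mathrm{punct}}\ell(Q)^{2d+2}\lesssim2^{-s}A_2^{\alpha,\mathrm{punct}}\lambda^{-2}\,|Q|_\sigma\int_Qh^2d\sigma .
\]
Cancel $|Q|_\sigma$, which is positive by \eqref{big}. Then sum over the disjoint cubes $Q$ and over $s$.
\end{proof}

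\subsection{From weak type to strong type}

\begin{proof}[Proof of Proposition \ref{func}]
First consider the cubes $W$ for which $\Phi(W)\le16w_L$ for some $L\in\mathcal L$ containing $W$. By \eqref{v}, they contribute at most $256\sum_{L\in\mathcal L}w_L^2V(L)$. For $A\in\A$, the cubes $L\in\mathcal L$ with $\widehat{\pi L}=A$ are disjoint subcubes of $A$, and they satisfy $w_L\le a_A\pp(L,b_A)$. So
\[
\sum_{L\in\mathcal L}w_L^2V(L)\le\sum_{A\in\A}a_A^2[b_A]_A^2\le\N^2\sum_{A\in\A}a_A^2|A|_\sigma .
\]

For $\lambda\in2^{\mathbb Z}$, let $\mathcal G_\lambda$ be the set of the remaining cubes $W$ with $2\lambda<\Phi(W)\le4\lambda$. Put
\[
\A_\lambda=\{F\in\A:\lambda<\Phi(F)\le2\lambda\},\qquad h^\lambda=\sup_{F\in\A_\lambda}a_F|b_F| .
\]
We claim that $\pp(W,h^\lambda)\gtrsim\lambda$ for $W\in\mathcal G_\lambda$.

Let $I_0=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_q$ be the stopping cubes containing $\pi W$. For $i\ge1$ let $L_i$ be the child of $F_i$ containing $W$. Put $s_i=w_{L_1}+\dots+w_{L_i}$ and $s_0=s_{-1}=0$. Then $s_q=\Phi(W)>2\lambda$, and each increment $w_{L_i}$ is less than $\lambda/4$.

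Call $i$ \emph{central} if $\frac32\lambda<s_i\le2\lambda$. The increments with central index add up to more than $\lambda/4$. For central $i$ we have $\Phi(F_{i-1})=s_{i-2}\in(\lambda,2\lambda]$. Thus $\widehat F_i=F_{i-1}$ belongs to $\A_\lambda$, and $h_{L_i}\le h^\lambda$. The functions $h_{L_i}$ have disjoint supports, so Lemma \ref{energy} gives
\[
\pp(W,h^\lambda)\ge\sum_{i\text{ central}}\pp(W,h_{L_i})\gtrsim\sum_{i\text{ central}}w_{L_i}>\lambda/4 .
\]
This proves the claim.

Now apply \eqref{v} and Lemma \ref{weak} to the maximal cubes $M$ of $\mathcal G_\lambda$:
\[
\sum_{W\in\mathcal G_\lambda}\vv_W\Phi(W)^2\le16\lambda^2\sum_MV(M)\lesssim\N^2\|h^\lambda\|_\sigma^2\lesssim\N^2\sum_{F\in\A_\lambda}a_F^2|F|_\sigma .
\]
The families $\A_\lambda$ are pairwise disjoint, so summing over $\lambda$ finishes the proof.
\end{proof}

\end{document}
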